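\documentclass[letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{intromain}{Theorem~\ref{thm:main}}
\newtheorem*{intronil}{Lemma~\ref{lem:nil}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Bhat}{\widehat{\mathcal{B}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pol}{\C\langle x\rangle}
\newcommand{\ser}{\C\langle\!\langle x\rangle\!\rangle}
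\newcommand{\dfn}[1]{{\bf #1}}

\title{An elementary proof of the free Grothendieck theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Augat's free Grothendieck theorem: a polynomial mapping in $g$ noncommuting variables that is injective on $g$-tuples of complex matrices of every size has a free polynomial inverse. One lemma on nilpotent matrices is applied twice, first to invert the Jacobian matrix and then to a realization of the formal inverse.

The proof uses neither the commutative Grothendieck theorem nor the theorem of Dicks, Lewin and Schofield on endomorphisms of free algebras. The complex case of the latter, and Pascoe's free Jacobian theorem, are obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Every injective polynomial self-map of $\C^g$ is a polynomial automorphism \cite{Gro66,Rud95}. Augat \cite{Aug19} proved that this classical theorem has a counterpart for polynomials in noncommuting variables. The purpose of this article is to derive his result from linear algebra and formal power series.

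Let $x=(x_1,\dots,x_g)$ be freely noncommuting variables and let $\pol$ be the algebra of free polynomials in them. A \dfn{free polynomial mapping} is a tuple $p=(p_1,\dots,p_g)\in\pol^g$. For each $n\geq 1$, evaluation turns $p$ into a self-map of $M_n(\C)^g$. We call $p$ \dfn{injective}, or \dfn{bijective}, when all of these maps are.

\begin{intromain}[Free Grothendieck Theorem]
For every injective free polynomial mapping $p$ there is a free polynomial mapping $q$ with $p(q(x))=x=q(p(x))$.
\end{intromain}

Two earlier theorems stand behind this one. We quote them for context only, since both will be reproved. The first belongs to free analysis.

\begin{thmx}[Pascoe \cite{Pas14}]
\label{thm:A}
For a free polynomial mapping, injectivity, bijectivity, and nonsingularity of the derivative at every tuple of matrices are equivalent.
\end{thmx}

The second belongs to ring theory and holds over any field. It concerns the Jacobian matrix $J_p$ of Dicks and Lewin (Definition~\ref{def:jac}), whose entries lie in the algebra $\B=\pol\otimes\pol^{\mathrm{op}}$. Up to notational conventions, $J_p$ is the hypo-Jacobian matrix of \cite{Aug19}.

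\begin{thmx}[Dicks--Lewin \cite{DL82}, Schofield \cite{Sch85}]
\label{thm:B}
If $J_p$ is invertible over $\B$, then $p$ has a free polynomial inverse.
\end{thmx}

Augat shows that injectivity makes $J_p$ invertible over $\B$. His argument draws on Theorem~\ref{thm:A}, the commutative Grothendieck theorem, Bergman's Nullstellensatz, proper algebraic systems, and degree estimates for noncommutative rational functions and hyporational series. He then invokes Theorem~\ref{thm:B}, which rests on Schofield's theory of homomorphisms to skew fields and universal localization. We keep his intermediate statement, but give direct proofs of both halves. No result from the literature cited in this article is needed in those proofs.

\subsection{The Jacobian matrix and nilpotence}
An element $a\otimes b$ of $\B$ is evaluated at $X,Y\in M_n(\C)^g$ as the operator $H\mapsto a(X)Hb(Y)$ on $M_n(\C)$. Bounds that are independent of $n$ all come from the following fact.

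\begin{intronil}
If $C\in M_N(\B)$ and every evaluation $C(X,Y)$ is nilpotent, then $C^N=0$.
\end{intronil}

Applied to a companion matrix, the lemma shows that a square matrix over $\B$ is invertible as soon as all of its evaluations are. For injective $p$, the evaluations of $J_p$ are invertible by the usual block triangular computation of free analysis \cite{HKM11,Pas14}.

The lemma is proved by deforming $(X,Y)$ into a skew field and counting dimensions. The idea of finding skew fields among matrices goes back to Amitsur \cite{Ami55}. Its version for tensor products appears in \cite{KVV20}, on which Augat relies, and in Worrell's treatment \cite{Wor13} of the theorem of Harju and Karhum\"aki \cite{HK91} on multitape automata, where a dimension count plays the same role. The skew field we use is a standard one, a tensor product of two symbol algebras.

\subsection{Rational series}
The main saving is in the proof of Theorem~\ref{thm:B}. Let $q$ be the formal inverse of $p$. If $J_p$ is invertible over $\B$, then the chain rule writes each partial derivative of $q_i$ as a \emph{finite} sum of tensors. The coefficients of these derivatives form the Hankel matrix of $q_i$. That matrix therefore has finite rank, so $q_i=c^T(I-L)^{-1}b$ for a linear matrix $L$. Moreover, $I-L(p)$ has a polynomial inverse. Taking determinants, we find that every evaluation of $L$ is nilpotent, and Lemma~\ref{lem:nil} finishes the proof.

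The construction of $L$ from the Hankel matrix is that of Sch\"utzenberger and Fliess; see \cite{BR11}. Related finite rank criteria for rationality are found in \cite{DR97,Miy21,Yin26}, and \cite{Yin26} explicitly compares the tensor rank of a free difference quotient with a Hankel rank. Klep and Vol\v ci\v c \cite{KV17} proved that a monic pencil without singularities has jointly nilpotent coefficients, and hence that a free rational function without singularities is a polynomial. Our last step is a form of their result. The strategy of proving rational invertibility before polynomial invertibility also occurs in connection with Yagzhev's work; see \cite{BBRY13} and \cite[Section~5]{BERRYZ19}. What we contribute is the way these ideas combine into a complete elementary proof.

\subsection{Reader's guide}
Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:jac} collects the formal properties of the Jacobian matrix. The two substantial steps are in Section~\ref{sec:deg}, which inverts matrices over $\B$, and Section~\ref{sec:rat}, which treats the formal inverse and proves the main theorem. Section~\ref{sec:compute} records the degree bound that the argument provides.

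\section{Preliminaries}
\label{sec:prelim}

We write $|w|$ for the length of a word $w$ in $x_1,\dots,x_g$, and $1$ for the empty word. The algebra of formal power series $f=\sum_w f_w w$ with complex coefficients is denoted by $\ser$. If $p$ is a $g$-tuple of series without constant terms, then the substitution $f\mapsto f(p)$ is an algebra endomorphism of $\ser$. Substitutions and evaluations are applied to tuples and matrices entry by entry.

Let $\Bhat$ be the algebra of formal sums $\sum_{u,v}c_{u,v}\,u\otimes v$ over pairs of words, with multiplication determined by
\[
 (u\otimes v)(u'\otimes v')=uu'\otimes v'v .
\]
The \dfn{degree} of $u\otimes v$ is $|u|+|v|$. The finite sums form the subalgebra $\B$ of \dfn{bipartite polynomials}. For $a,b\in\ser$ put $a\otimes b=\sum_{u,v}a_ub_v\,u\otimes v$. For a subspace $\cR\subset\ser$, the notation $\cR\otimes\cR$ means the set of \emph{finite} sums of such elements with $a,b\in\cR$.

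Given $X,Y\in M_n(\C)^g$, the rule
\[
 (u\otimes v)(X,Y)\colon H\longmapsto u(X)\,H\,v(Y)
\]
defines an algebra homomorphism from $\B$ to the linear operators on $M_n(\C)$. A matrix $P\in M_N(\B)$ thus gives an operator $P(X,Y)$ on $M_n(\C)^N$. The operators obtained for all $n$, $X$ and $Y$ are the \dfn{evaluations} of $P$.

\begin{remark}
\label{rem:faithful}
A matrix over $\B$ is zero if all its evaluations are zero. To see this for entries of degree at most $d$, take a space with basis $\{e_w:|w|\le d\}$. Let $X_je_w=e_{x_jw}$, read as $0$ when $|w|=d$, and let $Y_j=X_j^T$ and $H=e_1e_1^T$. Then $u(X)Hv(Y)=e_ue_{\tilde v}^T$ for $|u|,|v|\le d$, where $\tilde v$ is $v$ reversed. These matrices are linearly independent.
\end{remark}

\section{Jacobian matrices and compositional inverses}
\label{sec:jac}

\subsection{The Jacobian matrix}

\begin{definition}
\label{def:jac}
The \dfn{partial derivatives}, or free difference quotients, of $f\in\ser$ are
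\[
 \partial_jf=\sum_{u,v}f_{ux_jv}\;u\otimes v\in\Bhat,\qquad 1\le j\le g.
\]
The \dfn{Jacobian matrix} of $p\in\ser^g$ is $J_p=(\partial_jp_i)_{i,j=1}^g$. It belongs to $M_g(\B)$ when $p$ is a free polynomial mapping.
\end{definition}

An occurrence of $x_j$ in a product of two words lies in one factor or the other. Hence, for $a,b\in\ser$,
\[
 \partial_j(ab)=(1\otimes b)\,\partial_ja+(a\otimes 1)\,\partial_jb .
\]
For $q\in\ser^g$, let $P\mapsto P(q)$ denote the homomorphism $\B\to\Bhat$ that sends $u\otimes v$ to $u(q)\otimes v(q)$. Induction on the length of a word, using the product rule, gives the \dfn{chain rule}
\begin{equation}
\label{eq:chain}
 \partial_j\big(f(q)\big)=\sum_{k=1}^g(\partial_kf)(q)\,\partial_jq_k,\qquad f\in\pol .
\end{equation}

\begin{lemma}
\label{lem:inj}
If $p$ is an injective free polynomial mapping, then every evaluation of $J_p$ is invertible.
\end{lemma}

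\begin{proof}
For $X,Y,H\in M_n(\C)^g$, multiplying out block triangular matrices gives
\[
 p\begin{pmatrix}X&H\\0&Y\end{pmatrix}
 =\begin{pmatrix}p(X)&J_p(X,Y)H\\0&p(Y)\end{pmatrix}.
\]
If $J_p(X,Y)H=0$, the right side equals $p(X\oplus Y)$, and injectivity forces $H=0$. An injective operator on a finite dimensional space is invertible.
\end{proof}

\subsection{Compositional inverses}
We call a free polynomial mapping $p$ \dfn{normalized} if each $p_i-x_i$ involves only words of length at least two.

\begin{lemma}
\label{lem:formal}
If $p$ is normalized, then there is $q\in\ser^g$ with $q(p)=x=p(q)$.
\end{lemma}

\begin{proof}
Write the substitution $\sigma\colon f\mapsto f(p)$ as $\mathrm{id}-E$. The map $E$ strictly raises the least length of a word occurring in a series, so $\sigma$ is bijective, with inverse $\sum_{k\ge0}E^k$. Put $q_i=\sigma^{-1}(x_i)$. Then $q(p)=x$. Since $\sigma^{-1}$ is an algebra homomorphism, also $p_i(q)=\sigma^{-1}(p_i)=x_i$.
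\end{proof}

\section{Degree bounds on matrices of bipartite polynomials}
\label{sec:deg}

\subsection{Nilpotent matrices}
A nilpotent evaluation of an $N\times N$ matrix acts on a space of dimension $Nn^2$, so the obvious bound on its index of nilpotence grows with $n$. Passing to a skew field removes the factor $n^2$.

\begin{lemma}
\label{lem:nil}
If $C\in M_N(\B)$ and every evaluation $C(X,Y)$ is nilpotent, then $C^N=0$.
\end{lemma}

\begin{proof}
Fix $X,Y\in M_n(\C)^g$. By Remark~\ref{rem:faithful}, it is enough to show $C(X,Y)^N=0$.

Let $\omega$ be a primitive $n$th root of unity, let $S=\operatorname{diag}(1,\omega,\dots,\omega^{n-1})$, and let $T$ be the cyclic shift matrix with $ST=\omega TS$. The matrices $S$ and $T$ generate the algebra $M_n(\C)$. Let $U_1,U_2$ be left multiplication by $S,T$ on $M_n(\C)$, and let $U_3,U_4$ be right multiplication by $S,T$. Then $U_k^n=I$, and any two of the $U_k$ commute up to a power of $\omega$. Take commuting indeterminates $t=(t_1,t_2,t_3,t_4)$, and consider the unital algebra
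\[
 R=\C[t_1U_1,\;t_2U_2,\;t_3U_3,\;t_4U_4]\subset\operatorname{End}(M_n(\C))[t].
\]

In an element of $R$, the coefficient of $t_1^{\alpha_1}\cdots t_4^{\alpha_4}$ is a scalar multiple of the invertible operator $U_1^{\alpha_1}\cdots U_4^{\alpha_4}$. Looking at lexicographically leading coefficients, we see that $R$ has no zero divisors. Also, $R$ is a finitely generated module over its central subring $Z=\C[t_1^n,\dots,t_4^n]$. Inverting the nonzero elements of $Z$ therefore embeds $R$ in a finite dimensional algebra $D$ over the field of fractions of $Z$, again without zero divisors. Such an algebra is a skew field.

Choose free polynomials $f_j,h_j$ in two variables with $X_j=f_j(S,T)$ and $Y_j=h_j(S,T)$, and set
\[
 X_j(t)=f_j(t_1S,t_2T),\qquad Y_j(t)=h_j(t_3S,t_4T).
\]
Left multiplication by $X_j(t)$ and right multiplication by $Y_j(t)$ belong to $R$. Hence $\widetilde C=C(X(t),Y(t))$ belongs to $M_N(R)$. By hypothesis, the polynomial $\widetilde C^{\,Nn^2}$ vanishes at every $t\in\C^4$, so it is zero. Thus $\widetilde C$ is a nilpotent endomorphism of the right $D$-vector space $D^N$. The dimensions of the images of its powers decrease strictly until they reach $0$, so $\widetilde C^N=0$. Now put $t=(1,1,1,1)$.
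\end{proof}

\subsection{Invertible matrices}

\begin{proposition}
\label{prop:inv}
Suppose $P\in M_r(\B)$ has degree at most $d$, where $d\ge1$. If every evaluation of $P$ is invertible, then $P$ has an inverse in $M_r(\B)$ of degree less than $rd$.
\end{proposition}

\begin{proof}
Evaluating at $X=Y=0$ shows that the constant term of $P$ is invertible. So we may assume $P=I-P_1-\dots-P_d$, with $P_j$ homogeneous of degree $j$. The geometric series gives an inverse $Q\in M_r(\Bhat)$. Its homogeneous components satisfy $Q_0=I$ and $Q_k=\sum_{j=1}^dP_jQ_{k-j}$ for $k\ge1$, where $Q_k=0$ for $k<0$. By induction, the first block column of $C^k$ is $Q_k,Q_{k-1},\dots,Q_{k-d+1}$, where
\[
 C=\begin{pmatrix}
 P_1&\cdots&P_{d-1}&P_d\\
 I&&&0\\
 &\ddots&&\vdots\\
 &&I&0
 \end{pmatrix}\in M_{rd}(\B).
\]

Suppose some $C(X,Y)$ has a nonzero eigenvalue $1/s$. The lower block rows show that an eigenvector has the form $(H,sH,\dots,s^{d-1}H)$ with $H\neq0$. The top block row then gives
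\[
 0=H-\sum_{j=1}^ds^jP_j(X,Y)H=P(sX,sY)H,
\]
contrary to hypothesis. Thus every evaluation of $C$ is nilpotent. Lemma~\ref{lem:nil} gives $C^{rd}=0$, and so $Q_k=0$ for all $k\ge rd$.
\end{proof}

\section{Rational series}
\label{sec:rat}

\subsection{Realizations}
For $f\in\ser$ and words $u,v$, define the \dfn{left shift} and the \dfn{right shift}
\[
 u\backslash f=\sum_wf_{uw}\,w,\qquad f/v=\sum_wf_{wv}\,w .
\]
These are the rows and columns of the Hankel matrix $(f_{uv})_{u,v}$.

\begin{lemma}
\label{lem:real}
Let $\cR$ be a subspace of $\ser$ such that $\partial_j\cR\subset\cR\otimes\cR$ for all $j$, and let $0\ne f\in\cR$. Then the left shifts of $f$ span a space of finite dimension $N$. Moreover, there are $b,c\in\C^N$ and $L=\sum_jA_jx_j$, with $A_j\in M_N(\C)$, such that
\[
 f=c^T(I-L)^{-1}b
\]
and every entry of $(I-L)^{-1}$ lies in $\cR$.
\end{lemma}

\begin{proof}
Take any $h\in\cR$ and write $\partial_jh$ as a finite sum $\sum_\ell\alpha^\ell\otimes\beta^\ell$ with $\alpha^\ell,\beta^\ell\in\cR$. This says that $h_{ux_jv}=\sum_\ell\alpha^\ell_u\beta^\ell_v$ for all words $u,v$. Consequently
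\begin{equation}
\label{eq:shifts}
 (ux_j)\backslash h=\sum_\ell\alpha^\ell_u\,\beta^\ell,\qquad
 h/(x_jv)=\sum_\ell\beta^\ell_v\,\alpha^\ell .
\end{equation}
So $\cR$ is closed under left and right shifts, and the left shifts of $f$ span a finite dimensional subspace $V\subset\cR$, which contains $f=1\backslash f$.

Arrange a basis of $V$ in a column $F=\sum_wF_ww$, with $F_w\in\C^N$, and write $f=c^TF$. Since $x_j\backslash(u\backslash f)=(ux_j)\backslash f$, there are matrices $A_j\in M_N(\C)$ with $x_j\backslash F=A_jF$. In terms of coefficients, $F_{x_jv}=A_jF_v$, and hence $F_{wv}=w(A)F_v$ for all words $w,v$. As $(I-L)^{-1}=\sum_ww(A)\,w$, we obtain
\[
 F/v=(I-L)^{-1}F_v\qquad\text{for every word }v.
\]
The case $v=1$ gives $f=c^T(I-L)^{-1}b$ with $b=F_1$. In general, the entries of $F/v$ lie in $\cR$. The vectors $F_v$ span $\C^N$, because the entries of $F$ are linearly independent. Therefore all entries of $(I-L)^{-1}$ lie in $\cR$.
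\end{proof}

We can now prove Theorem~\ref{thm:B} over $\C$.

\begin{proposition}
\label{prop:DLS}
If $p$ is a free polynomial mapping and $J_p$ is invertible in $M_g(\B)$, then $p$ has a free polynomial inverse.
\end{proposition}

\begin{proof}
The constant term of $J_p$ is invertible, and it is the matrix of the linear part of $p$. Following $p$ by an invertible affine map, which multiplies $J_p$ by an invertible constant matrix, we may assume $p$ is normalized. Let $q$ be the formal inverse from Lemma~\ref{lem:formal}, and put
\[
 \cR=\{f(q):f\in\pol\}.
\]
Since $q(p)=x$, substituting $p$ carries $\cR$ into $\pol$.

Applying the chain rule \eqref{eq:chain} to $p(q)=x$ gives $J_p(q)J_q=I$. Hence
\begin{equation}
\label{eq:Jq}
 J_q=(J_p^{-1})(q).
\end{equation}
The entries of $J_p^{-1}$ are in $\B$, so every $\partial_jq_k$ lies in the algebra $\cR\otimes\cR$. By \eqref{eq:chain} again, $\partial_j\cR\subset\cR\otimes\cR$.

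Fix $i$, and use Lemma~\ref{lem:real} to write $q_i=c^T(I-L)^{-1}b$ with $(I-L)^{-1}\in M_N(\cR)$. Substituting $p$ shows that $I-L(p)$ is invertible in $M_N(\pol)$. For fixed $n$, consider the ordinary polynomial
\[
 \phi(X)=\det\big(I-L(X)\big),\qquad X\in M_n(\C)^g .
\]
The polynomial $\phi(p(X))$ has no zeros, so it is constant. Since $p(X)$ is $X$ plus terms of degree at least two, a lowest nonzero homogeneous component of $\phi-1$ would also be a component of $\phi(p(X))-1$. Thus $\phi=1$. In particular $\det(I-sL(X))=1$ for all $s\in\C$, which means that $L(X)$ is nilpotent.

Regard $L$ as a matrix over $\B$ through the embedding $a\mapsto a\otimes1$. Its evaluation at $(X,Y)$ is left multiplication by the block matrix $L(X)$, and is therefore nilpotent. By Lemma~\ref{lem:nil}, $L^N=0$. So
\begin{equation}
\label{eq:poly}
 q_i=c^T(I+L+\dots+L^{N-1})\,b
\end{equation}
is a polynomial.
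\end{proof}

\begin{example}
The mapping $p=(x_1,\,x_2-x_1x_2x_1)$, studied in \cite{Reu92,Aug19}, shows what happens without injectivity. Here $J_p$ is triangular, with diagonal entries $1\otimes1$ and $1\otimes 1-x_1\otimes x_1$, so it is singular when $X_1=Y_1=I$. The formal inverse has $q_2=\sum_{k\ge0}x_1^kx_2x_1^k$. Its derivative $\partial_2q_2=\sum_{k\ge0}x_1^k\otimes x_1^k$ is not a finite sum of tensors, and no realization exists.
\end{example}

\subsection{Bijectivity criteria}
The derivative of $p$ at $X\in M_n(\C)^g$ is the operator $Dp(X)=J_p(X,X)$. The next theorem therefore contains Theorem~\ref{thm:A}.

\begin{theorem}
\label{thm:tfae}
For a free polynomial mapping $p$, these conditions are equivalent:
\begin{enumerate}[label=(\roman*)]
 \item $p$ is injective;
 \item every evaluation of $J_p$ is invertible;
 \item $J_p$ is invertible in $M_g(\B)$;
 \item $p$ has a free polynomial inverse;
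 \item $p$ is bijective;
 \item $Dp(X)$ is nonsingular for every $n$ and every $X\in M_n(\C)^g$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are Lemma~\ref{lem:inj}, Proposition~\ref{prop:inv} and Proposition~\ref{prop:DLS}, in that order. The implications (iv)$\Rightarrow$(v)$\Rightarrow$(i) and (ii)$\Rightarrow$(vi) are immediate. Finally, (vi)$\Rightarrow$(ii) follows from
\[
 Dp(X\oplus Y)\begin{pmatrix}0&H\\0&0\end{pmatrix}
 =\begin{pmatrix}0&J_p(X,Y)H\\0&0\end{pmatrix}.\qedhere
\]
\end{proof}

\begin{theorem}[Free Grothendieck Theorem]
\label{thm:main}
For every injective free polynomial mapping $p$ there is a free polynomial mapping $q$ with $p(q(x))=x=q(p(x))$.
\end{theorem}

\begin{proof}
Condition (i) of Theorem~\ref{thm:tfae} implies condition (iv).
\end{proof}

\section{Computing inverses}
\label{sec:compute}

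Keeping track of dimensions in the preceding proof bounds the degree of the inverse.

\begin{corollary}
\label{cor:deg}
Let $p$ be an injective free polynomial mapping of degree $d\ge2$, and put $m=g(d-1)$. Then its inverse has degree at most $\beta=1+g+\dots+g^{m-1}$.
\end{corollary}

\begin{proof}
We may assume $p$ is normalized, with inverse $q$. As $J_p$ has degree at most $d-1$, Proposition~\ref{prop:inv} shows that $J_p^{-1}$ has degree less than $m$. By \eqref{eq:Jq} and \eqref{eq:shifts}, every left shift of $q_i$ by a nonempty word lies in the span of the $\beta$ series $v(q)$ with $|v|<m$. Hence $N\le\beta+1$ in \eqref{eq:poly}.
\end{proof}

This gives a finite test for a normalized mapping $p$. Compute the formal inverse from Lemma~\ref{lem:formal} through degree $\beta$, and call the truncation $\hat q$. Then $p$ is injective if and only if $\hat q(p)=x$.

\begin{remark}
We do not expect this bound to be sharp. However, no bound linear in $d$ is possible for $g=3$, because $(x_1,\,x_2+x_1^d,\,x_3+x_2^d)$ has the inverse
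\[
 \big(x_1,\;x_2-x_1^d,\;x_3-(x_2-x_1^d)^d\big),
\]
of degree $d^2$. In particular, the linear bound stated in the introduction of the arXiv version of \cite{Aug19} fails for large $d$. The main theorem of that paper does not depend on this bound.
\end{remark}

\end{document}
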